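\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ra}{\rightarrow}

\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\title{Permutation lattices and the trace element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a finite $p$-group and let $\Lambda$ be a lattice over
$\Z_pG$.  Let $h_1,\ldots,h_f$ be the nonzero elementary divisors of
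$\sum_{g\in G}g$ acting on $\Lambda$, written as powers of $p$.  We
prove that $\sum_i|G|/h_i\le\rk\Lambda$, with equality if and only if
$\Lambda$ is a permutation lattice.  The result extends to every
complete discrete valuation ring of mixed characteristic, and it
contains Weiss's theorem on permutation lattices.  We also determine
which abelian $p$-groups occur in the first cohomology of a finite
group acting on $\Z^n$.
\end{abstract}

\section{Introduction}

Let $\OO$ be a complete discrete valuation ring of characteristic 0
with residue characteristic $p$, and normalize its valuation by
$v(p)=1$.  Let $G$ be a finite $p$-group and let $\Lambda$ be an
$\OO G$-lattice, that is, an $\OO G$-module which is free of finite
rank over $\OO$.  One calls $\Lambda$ a permutation lattice if it has
a basis permuted by $G$.  Recognizing such lattices is a key step in
Weiss's conjugacy theorem for units of group rings \cite{weiss} and in
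Puig's work on nilpotent blocks \cite{puig}.  If $G$ is cyclic and $p$
is a uniformizer of $\OO$ then cohomology decides the matter:
$\Lambda$ is a permutation lattice if and only if $H^1(H,\Lambda)=0$
for all $H\le G$ \cite{tw}.  Cyclic groups over ramified rings are
treated in \cite{est1}.

For noncyclic groups this criterion fails, and the standard criteria
exchange the question for the same question about other modules.
Weiss's theorem \cite{weiss,msz} says that $\Lambda$ is a permutation
lattice if it is free over a normal subgroup $N$ and $\Lambda^N$ is a
permutation lattice for $G/N$.  This was extended to a necessary and
sufficient condition by MacQuarrie and Zalesskii \cite{mz} for $|N|=p$
and $\OO=\Z_p$, and by Estanislau \cite{est2} for more general $N$ and
$\OO$.  Cliff and Weiss \cite{cw} pass instead to permutation modules
over the residue field.  As far as we know, the problem of
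characterizing permutation lattices by their cohomology has remained
open for general $p$-groups.

In this note we solve this problem using one cohomology group and two
ranks.  Let $T_G=\sum_{g\in G}g$ be the trace element, and let
$h_1,\ldots,h_f$ be the nonzero entries, units included, in the Smith
normal form of $T_G$ acting on $\Lambda$.  Thus $f=\rk\Lambda^G$ and
$\hat{H}^0(G,\Lambda)\cong\bigoplus_i\OO/h_i\OO$.  Set
\begin{equation} \label{tau}
\tau_G(\Lambda)=|G|\sum_{i=1}^fp^{-v(h_i)}.
\end{equation}
For a permutation lattice the $h_i$ are the orders of the stabilizers,
one for each orbit, so $\tau_G(\Lambda)=\rk\Lambda$ by the class
equation.  We prove that $\tau_G(\Lambda)\le\rk\Lambda$ for every
lattice, and that equality holds only for permutation lattices
(Theorem~\ref{main}).  The proof does not use Weiss's theorem, which
comes out as a corollary.

The inequality also answers the question of how large the $p$-part of
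$H^1(\Gamma,M)$ can be when $\Gamma$ is an arbitrary finite group and
$M$ is a $\Z\Gamma$-lattice of rank $n$.  Bounds depending only on $n$
are needed in the study of algebraic tori, where they are usually
derived from Minkowski's bound for finite subgroups of
$\mathrm{GL}_n(\Z)$; see for instance \cite[\S4]{rt} and
\cite[\S2]{sv}.  We show that an abelian $p$-group
$\bigoplus_j\Z/d_j\Z$ occurs if and only if $\sum_j(d_j-1)\le n$
(Corollary~\ref{h1}).

\section{Pairs of lattices}

Our induction requires a statement about two lattices in the same
representation.  This section introduces such pairs and proves three
lemmas about them, for use in sections~\ref{orderp} and~\ref{perm}.

Let $R$ be a complete discrete valuation ring of characteristic 0 with
maximal ideal $pR$, let $F$ be its field of fractions, and write
$\ell$ for the length of an $R$-module.  Throughout the paper $G$ is a
finite $p$-group, so the rings $RG$ and $\OO G$ are local.  Hence by
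Nakayama's lemma an element of $R[G/H]$ or $\OO[G/H]$ generates this
module whenever its augmentation, the sum of its coefficients, is a
unit.  For $H\le G$ set $e_H=T_H/|H|$.

\begin{definition}
A $G$-pair $X=(U,W)$ consists of two full $G$-stable $R$-lattices in a
finite-dimensional $FG$-module $V$.  Neither is required to contain
the other.  A morphism $(U,W)\ra(U',W')$ is an $FG$-linear map which
carries $U$ into $U'$ and $W$ into $W'$.  There are a basis
$w_1,\ldots,w_n$ of $W$ and uniquely determined integers
$t_1\le\cdots\le t_n$ such that the elements $p^{t_i}w_i$ form a basis
of $U$.  We call $n$ the rank of $X$, the $t_i$ its exponents, and
\[\omega(X)=\omega(U,W)=\sum_{i=1}^np^{-t_i}\]
its weight.
\end{definition}

The weight is additive on direct sums.  Scaling $X$, by which we mean
replacing $U$ with $p^sU$, multiplies the weight by $p^{-s}$.  If a
composition of morphisms $E\ra X\ra E'$ is an isomorphism then $E$ is
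isomorphic to a direct summand of $X$.

For a normal subgroup $N$ of $G$ define the $G/N$-pair
\[X^{[N]}=(e_NU,W^N)\]
in $V^N$.  Then $X\mapsto X^{[N]}$ is an additive functor which
commutes with scaling, and $(X^{[N]})^{[G/N]}=X^{[G]}$.

\begin{definition}
A $G$-pair is elementary if it is isomorphic to
\[E(H,t)=(p^tR[G/H],R[G/H])\]
for some $H\le G$ and $t\in\Z$.  It is split if it is a direct sum of
elementary pairs.
\end{definition}

Thus $(U,W)$ is split if and only if $W$ has a $G$-stable basis $\B$
such that $U=\bigoplus_{b\in\B}p^{t(b)}Rb$ for some integers $t(b)$.
We call such a basis adapted.  The function $t$ is then constant on
orbits.  The restriction of a split pair to a subgroup is split.

Let $n=[G:H]$ and let $\Sigma\in R[G/H]$ be the sum of all the cosets.
Then
\begin{equation} \label{elem}
E(H,t)^{[G]}=(p^tn^{-1}R\Sigma,R\Sigma).
\end{equation}
This pair and $E(H,t)$ both have weight $np^{-t}$.  Therefore
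\begin{equation} \label{spliteq}
\omega(X^{[G]})=\omega(X)\quad\text{for every split pair }X.
\end{equation}

\begin{lemma} \label{length}
Let $U'\subset U\subset W$ be full lattices in $V$.  Then
\[\omega(U,W)-\omega(U',W)\le(1-p^{-1})\,\ell(U/U').\]
If equality holds then the map $U/U'\ra W/(U'+pW)$ is injective.
\end{lemma}

\begin{proof}
For integers $t\ge0$ we have
$p^{-t}=(1-p^{-1})^2\sum_{m\ge1}p^{1-m}\max\{m-t,0\}$.  Summing over
the exponents of $(U,W)$ gives
\[\omega(U,W)=(1-p^{-1})^2\sum_{m\ge1}
p^{1-m}\,\ell\bigl((U+p^mW)/p^mW\bigr).\]
The same formula holds for $U'$, so
\[\omega(U,W)-\omega(U',W)=(1-p^{-1})^2\sum_{m\ge1}
p^{1-m}\,\ell\bigl((U+p^mW)/(U'+p^mW)\bigr).\]
Each module in this sum is a quotient of $U/U'$, which gives the
inequality.  If equality holds then the quotient with $m=1$ has the
same length as $U/U'$.
\end{proof}

\begin{lemma} \label{reflect}
Let $\phi:E\ra E'$ be a morphism of elementary $G$-pairs.  If
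$\phi^{[G]}$ is an isomorphism then so is $\phi$.
\end{lemma}

\begin{proof}
Write $E=E(H,t)$ and $E'=E(H',t')$, and set $n=[G:H]$, $n'=[G:H']$.
Let $a\in R$ be the augmentation of the image $\phi(H)$ of the trivial
coset.  Comparing augmentations gives $\phi(\Sigma)=(na/n')\Sigma'$.
By (\ref{elem}) our hypothesis says that $na/n'$ is a unit and
$p^t/n=p^{t'}/n'$.  Hence
\[t'-t=v(n'/n)=v(a)\ge0.\]
Since $\phi$ carries $p^tR[G/H]$ into $p^{t'}R[G/H']$, the map
$p^{t-t'}\phi$ carries $R[G/H]$ into $R[G/H']$.  It sends $H$ to an
element whose augmentation is a unit, so it is onto.  Therefore
$n\ge n'$, which forces $n=n'$ and $t=t'$.  Thus
$\phi:R[G/H]\ra R[G/H']$ is a surjection between lattices of the same
rank, and $\phi$ is an isomorphism of pairs.
\end{proof}

\begin{lemma} \label{lift}
Let $N\le H\le G$ with $N$ normal in $G$.  Let $X$ be a $G$-pair whose
restriction to $H$ is split, and suppose that $X^{[N]}$ has a direct
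summand $E=E(H/N,t)$.  Then $X$ has an elementary direct summand.
\end{lemma}

\begin{proof}
Set $P=R[G/H]$ and let $J:P\ra P$ send each coset to the sum of all
the cosets.  For a pair $Y=(U,W)$ let $\theta_Y$ be the endomorphism
$1\otimes J$ of $Y\otimes P=(U\otimes_RP,W\otimes_RP)$, where $G$ acts
diagonally.  Since $J$ factors through the trivial module $R$, the
morphism $\theta_X$ factors through $X$.

Let $\B$ be an adapted basis for the restriction of $X$ to $H$.  Then
$\{gb\otimes gH:g\in G,\;b\in\B\}$ is an adapted basis for the
$G$-pair $X\otimes P$.  Hence we may write
$X\otimes P=\bigoplus_iE_i$ with $E_i$ elementary.  Let
$\theta_{ji}:E_i\ra E_j$ be the components of $\theta_X$.

Since $N$ acts trivially on $P$ we have
$(X\otimes P)^{[N]}=X^{[N]}\otimes P$ and
$\theta_X^{[N]}=\theta_{X^{[N]}}$.  It follows that $\theta_E$ factors
through $\theta_X^{[N]}$.  We have $E=(p^tP,P)$.  Define morphisms
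$\delta:E\ra E\otimes P$ and $\mu:E\otimes P\ra E$ on cosets $c,c'$ by
\[\delta(c)=c\otimes c,\qquad
\mu(c\otimes c')=\begin{cases}c&\mbox{if }c=c',\\
0&\mbox{if }c\not=c'.\end{cases}\]
Then $\mu\theta_E\delta$ is the identity of $E$.  By applying the
functor $Y\mapsto Y^{[G/N]}$ we see that the identity of the rank one
pair $D=E^{[G/N]}$ factors through $\theta_X^{[G]}$.  Thus there are
morphisms $\alpha_i:D\ra E_i^{[G]}$ and $\beta_j:E_j^{[G]}\ra D$ such
that
\[\sum_{i,j}\beta_j\theta_{ji}^{[G]}\alpha_i=1\]
in $\End(D)=R$.  One of the terms in this sum is a unit.  Its three
factors are morphisms between pairs of rank one, so each of them is an
isomorphism.  By Lemma~\ref{reflect} the corresponding $\theta_{ji}$
is an isomorphism.  Since $\theta_{ji}$ factors through $X$, the pair
$E_i$ is a direct summand of $X$.
\end{proof}

\section{Subgroups of order $p$} \label{orderp}

In this section we treat the two cases to which the main theorem will
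be reduced.  In the first, $G$ has order $p$.  In the second, $G$ has
the same fixed vectors as a central subgroup of order $p$.

\begin{prop} \label{cyclic}
Let $|G|=p$ and let $X=(U,W)$ be a $G$-pair.  Then
$\omega(X^{[G]})\le\omega(X)$, and if equality holds then $X$ is
split.
\end{prop}

\begin{proof}
Set $e=e_G$ and $\Delta(X)=\omega(X)-\omega(X^{[G]})$.  Let
$t_1\le\cdots\le t_n$ be the exponents of $X$.  We use induction on
$n$, and for fixed $n\ge1$ on $t_n-t_1$.  If $X=E\oplus X'$ with $E$
elementary then $\Delta(X)=\Delta(X')$ by (\ref{spliteq}), and both
claims follow by induction.  By scaling we may assume $t_1=0$, so that
$U\subset W$.

Suppose $eU\not\subset W$.  Then there is $u\in U$ with
$T_Gu\not\in pW$, and hence there is $\psi\in\Hom_R(W,R)$ with
$\psi(T_Gu)=1$.  The maps
\[\gamma\mapsto\gamma u,\qquad
w\mapsto\sum_{g\in G}\psi(g^{-1}w)g\]
are morphisms $(RG,RG)\ra X\ra(RG,RG)$.  Their composition sends 1 to
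an element with augmentation 1, so it is an isomorphism.  Thus $X$ has
an elementary direct summand and we are done.

From now on we assume $eU\subset W$, so that $eU\subset W^G$.  If
$t_n=0$ then $U=W$ and $eU=W^G$, and hence $\Delta(X)=n-\rk W^G$.  This
is nonnegative.  It vanishes only if $G$ acts trivially, in which case
$X$ is split.

Suppose $t_n>0$ and set $U'=U\cap pW$.  The exponents of $(U',W)$ are
$\max\{t_i,1\}$, so the inductive hypothesis applies to this pair.
Let $r$ be the number of $i$ with $t_i=0$.  Then $\ell(U/U')=r$ and
\[\omega(U,W)-\omega(U',W)=(1-p^{-1})r.\]
Since $eU/eU'$ is a quotient of $U/U'$, Lemma~\ref{length} gives
\begin{equation} \label{drop}
\omega(eU,W^G)-\omega(eU',W^G)\le(1-p^{-1})\,\ell(eU/eU')
\le(1-p^{-1})r.
\end{equation}
Therefore $\Delta(X)\ge\Delta(U',W)\ge0$.

Now suppose $\Delta(X)=0$.  Then $(U',W)$ is split and both
inequalities in (\ref{drop}) are equalities.  By Lemma~\ref{length}
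the map
\begin{equation} \label{inj}
U/U'\longrightarrow W^G/(eU'+pW^G)
\end{equation}
induced by $e$ is injective.  In particular $G$ acts trivially on
$U/U'$.  Let $\B$ be an adapted basis for $(U',W)$, so that
$U'=\bigoplus_{b\in\B}p^{s(b)}Rb$ with all $s(b)\ge1$.  Choose
$u\in U\smallsetminus U'$.  Since $pu\in U'$ we may write
\[u=\sum_{b\in\B}c_bp^{s(b)-1}b\]
with $c_b\in R$.  The class of $u$ modulo $U'$ is fixed by $G$, so
$c_b$ is constant modulo $p$ on each orbit.  After changing $u$ by an
element of $U'$ we may assume that $c_b$ is constant on each orbit.
Then $u=eu$, and it follows from the injectivity of (\ref{inj}) that
$u\not\in eU'+pW^G$.

An orbit $Gb$ of length $p$ contributes $e(c_bp^{s(b)}b)\in eU'$ to
$u$.  A fixed element $b$ whose coefficient in $u$ is divisible by $p$
contributes an element of $pW^G$.  Hence there is a fixed $b_0\in\B$
whose coefficient in $u$ is a unit.  The map $1\mapsto u$ and the
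$b_0$-coordinate are then morphisms $E(G,0)\ra X\ra E(G,0)$ whose
composition is an isomorphism.  Thus $X$ has an elementary direct
summand, and so $X$ is split.
\end{proof}

For the second case we pass to the ring $S=R[\zeta]$, where $\zeta$ is
a primitive $p$th root of unity, and reduce modulo its uniformizer
$\lambda=\zeta-1$.  This device is taken from Weiss \cite{weiss}.  We
only need the following form of Minkowski's classical lemma on torsion
in congruence subgroups.

\begin{lemma} \label{mink}
Let $M$ be an $SG$-lattice such that $G$ acts trivially on
$M/\lambda M$.  Then $M=\bigoplus_{\chi}M_{\chi}$, where $\chi$ runs
over the homomorphisms $G\ra\langle\zeta\rangle$ and $G$ acts on
$M_{\chi}$ by $\chi$.
\end{lemma}

\begin{proof}
We may assume that $G$ acts faithfully.  Write $g=1+\lambda Y_g$ with
$Y_g\in\End_S(M)$.  Suppose $g^p=1$.  Then
$\prod_{i=0}^{p-1}(Y_g-y_i)=0$, where
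$y_i=(\zeta^i-1)/\lambda\equiv i\pmod{\lambda}$.  The differences of
the $y_i$ are units, so $M$ is the direct sum of the eigenlattices of
$g$.  If moreover $Y_g\equiv0\pmod{\lambda}$ then $y_0=0$ is the only
eigenvalue of $Y_g$, and hence $g=1$.  Thus the homomorphism
$g\mapsto Y_g\bmod\lambda$ from $G$ to the additive group
$\End(M/\lambda M)$ has no element of order $p$ in its kernel, so it
is injective.  Therefore $G$ is abelian and killed by $p$, and we may
decompose $M$ under each element of $G$ in turn.
\end{proof}

\begin{prop} \label{central}
Let $N$ be a central subgroup of $G$ of order $p$ and let $X=(U,W)$ be
a nonzero $G$-pair in $V$.  Suppose that the restriction of $X$ to $N$
is split and that $V^N=V^G$.  Then $X$ has an elementary direct
summand.
\end{prop}

\begin{proof}
For all $g\in G$ we have
\begin{equation} \label{ge}
ge_N=e_Ng=e_N
\end{equation}
as operators on $V$.  Suppose the $N$-pair $X$ has a direct summand
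$E(N,t)$, and let $\eta$ be the projection onto it.  Then
$\eta=e_N\eta=\eta e_N$, so $g\eta=\eta=\eta g$ by (\ref{ge}).  Hence
the image of $\eta$ is a direct summand $E(G,t)$ of the $G$-pair $X$.

Otherwise $U$ and $W$ are free over $RN$.  After scaling we may assume
that $U\subset W$ and that $U$ contains an element of an $RN$-basis of
$W$.  Let $\nu$ generate $N$ and identify $RN/(T_N)$ with $S$ by
$\nu\mapsto\zeta$.  Then
\[\tilde{U}=U/U^N=U/T_NU,\qquad\tilde{W}=W/W^N=W/T_NW\]
are $SG$-lattices such that $\tilde{U}\subset\tilde{W}$ and
$\tilde{U}\not\subset\lambda\tilde{W}$.  The kernel of $e_N$ on the
free $RN$-module $W$ is $(\nu-1)W$, so (\ref{ge}) gives
$(g-1)W\subset(\nu-1)W$.  The same holds for $U$.  Hence
Lemma~\ref{mink} applies to both $\tilde{U}$ and $\tilde{W}$.

It follows that for some $\chi$ there is
$\tilde{u}_1\in\tilde{U}_{\chi}$ with
$\tilde{u}_1\not\in\lambda\tilde{W}$, and that $\tilde{u}_1$ extends
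to an $S$-basis $\tilde{u}_1,\ldots,\tilde{u}_m$ of $\tilde{W}$
consisting of eigenvectors for $G$.  Choose lifts $u_i\in W$, with
$u_1\in U$.  These form an $RN$-basis of $W$ by Nakayama's lemma.
Given $g$ and $i$ there is $a$ such that $gu_i-\nu^au_i\in W^N$.  This
element is killed by $e_N$ because of (\ref{ge}), so
$gu_i=\nu^au_i$.  Therefore $W=\bigoplus_iRNu_i$ is a decomposition
into transitive permutation $RG$-lattices.  Since
$RNu_1\subset U\subset W$, the projection onto $RNu_1$ is an
idempotent endomorphism of $X$.  Its image $(RNu_1,RNu_1)$ is
elementary.
\end{proof}

\section{The trace element and permutation lattices} \label{perm}

We now prove the main theorem, first for pairs over $R$ and then for
lattices over $\OO$.  The rest of the section is devoted to its
consequences.

\begin{theorem} \label{pairs}
Let $G$ be a finite $p$-group and let $X$ be a $G$-pair.  Then
$\omega(X^{[G]})\le\omega(X)$, with equality if and only if $X$ is
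split.
\end{theorem}

\begin{proof}
Split pairs give equality by (\ref{spliteq}).  For the other claims we
use induction on $|G|$.  By Proposition~\ref{cyclic} we may assume
$|G|>p$.  Let $N$ be any nontrivial proper normal subgroup of $G$.
The inductive hypothesis for $G/N$ and for $N$ gives
\begin{equation} \label{chain}
\omega(X^{[G]})\le\omega(X^{[N]})\le\omega(X),
\end{equation}
which proves the inequality.

Suppose $X\not=0$ and $\omega(X^{[G]})=\omega(X)$.  Then (\ref{chain})
consists of equalities, so for every such $N$ both the $G/N$-pair
$X^{[N]}$ and the restriction of $X$ to $N$ are split.  Every proper
subgroup of $G$ lies in a maximal subgroup, which is normal.  Hence
the restriction of $X$ to every proper subgroup is split.

Now take $N$ to be central of order $p$.  If $X^{[N]}$ has a summand
$E(H/N,t)$ with $H\not=G$ then Lemma~\ref{lift} applies.  If not, then
$G$ acts trivially on $V^N$ and Proposition~\ref{central} applies.  In
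both cases $X=E\oplus X'$ with $E$ elementary.  By (\ref{spliteq})
equality holds for $X'$, so $X'$ is split by induction on the rank.
\end{proof}

\begin{theorem} \label{main}
Let $\OO$ be a complete discrete valuation ring of characteristic 0
with residue characteristic $p$, let $G$ be a finite $p$-group, and
let $\Lambda$ be an $\OO G$-lattice.  Define $\tau_G(\Lambda)$ by
(\ref{tau}).  Then
\[\tau_G(\Lambda)\le\rk_{\OO}\Lambda,\]
with equality if and only if $\Lambda$ is a permutation lattice.
\end{theorem}

\begin{proof}
Let $\pi$ be a uniformizer of $\OO$ and write $v(\pi)=1/d$.  By
Cohen's structure theorem \cite[\S29]{mats}, $\OO$ contains a complete
discrete valuation ring $R$ with maximal ideal $pR$ over which
$1,\pi,\ldots,\pi^{d-1}$ is a basis.  Regard $X=(\Lambda,\Lambda)$ as
a $G$-pair over $R$.  Then $\omega(X)=d\cdot\rk_{\OO}\Lambda$, and
\begin{equation} \label{XG}
X^{[G]}=(e_G\Lambda,\Lambda^G)\cong
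\bigoplus_{i=1}^f(x_i\OO,\OO),\qquad x_i=h_i/|G|.
\end{equation}
Write $v(x_i)=a+b/d$ with $a,b\in\Z$ and $0\le b<d$.  Then $x_i\OO$
has the $R$-basis consisting of $p^{a+1}\pi^j$ for $0\le j<b$ and
$p^a\pi^j$ for $b\le j<d$.  By the inequality of arithmetic and
geometric means,
\[\omega(x_i\OO,\OO)=bp^{-a-1}+(d-b)p^{-a}\ge dp^{-v(x_i)},\]
with equality if and only if $b=0$.  Summing over $i$ and using
Theorem~\ref{pairs} we get
\begin{equation} \label{both}
d\cdot\tau_G(\Lambda)\le\omega(X^{[G]})\le\omega(X)
=d\cdot\rk_{\OO}\Lambda.
\end{equation}
This proves the inequality.  For $\Lambda=\OO[G/H]$ we have $f=1$ and
$h_1=|H|$.  Since $\tau_G$ is additive, equality holds for all
permutation lattices.

Conversely, suppose $\Lambda\not=0$ and equality holds throughout
(\ref{both}).  Then every $v(x_i)$ is an integer, and by
Theorem~\ref{pairs} there is a $G$-stable $R$-basis $\B$ of $\Lambda$.
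If $\OO=R$ we are done.  In general, let $n$ be the length of the
longest orbit in $\B$.  The least exponent of $X^{[G]}$ is $-v(n)$ by
(\ref{elem}), and it is $\min_iv(x_i)$ by (\ref{XG}).  Hence
$ne_G\Lambda$ is contained in $\Lambda$ but not in $\pi\Lambda$.

The $\OO$-module $\Hom_R(\OO,R)$ is free of rank 1, so
$\Lambda^*=\Hom_{\OO}(\Lambda,\OO)$ is isomorphic to
$\Hom_R(\Lambda,R)$ as an $RG$-module.  Therefore $\Lambda^*$ has a
$G$-stable $R$-basis $\B^*$ whose orbits have length at most $n$.  By
the preceding paragraph there are $y\in\B$ and $\psi\in\B^*$ such that
$n\psi(e_Gy)\in\OO^{\times}$.  Let $H$ and $H'$ be the stabilizers of
$y$ and $\psi$.  Define $\OO G$-linear maps
$\alpha:\OO[G/H]\ra\Lambda$ and $\beta:\Lambda\ra\OO[G/H']$ by
\[\alpha(gH)=gy,\qquad
\beta(z)=\sum_{gH'\in G/H'}\psi(g^{-1}z)\,gH'.\]
The augmentation of $\beta(y)$ is $[G:H']\psi(e_Gy)$.  Since this lies
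in $\OO$ and $[G:H']\le n$, we have $[G:H']=n$ and the augmentation is
a unit.  Hence $\beta\alpha$ is onto, and since $[G:H]\le n$ it is an
isomorphism.  Thus $\Lambda\cong\OO[G/H]\oplus\Lambda'$.  We have
$\tau_G(\Lambda')=\rk_{\OO}\Lambda'$, so $\Lambda'$ is a permutation
lattice by induction on the rank.
\end{proof}

\begin{remark}
Let $G=C_2\times C_2$ and let $\Lambda$ be the kernel of a surjection
from $(\Z_2G)^2$ onto the augmentation ideal of $\Z_2G$.  Then
$\hat{H}^i(H,\Lambda)\cong\hat{H}^{i-2}(H,\Z_2)$ for all $H\le G$.  In
particular $H^1(H,\Lambda)=0$, so $\Lambda$ passes the test which is
valid for cyclic groups.  However $f=2$ and $h_1=h_2=2$, so
$\tau_G(\Lambda)=4<5=\rk\Lambda$.
\end{remark}

Weiss's theorem for lattices of finite rank is a special case of
Theorem~\ref{main}.  It was proved over $\Z_p$ in \cite[Th.\,2]{weiss}
and over arbitrary $\OO$ in \cite[Th.\,1.2]{msz}, where lattices of
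infinite rank are also allowed.

\begin{cor}
Let $N$ be a normal subgroup of $G$ and let $\Lambda$ be an
$\OO G$-lattice.  If $\Lambda$ is free over $\OO N$ and $\Lambda^N$ is
a permutation lattice for $G/N$ then $\Lambda$ is a permutation
lattice.
\end{cor}

\begin{proof}
We have $T_N\Lambda=\Lambda^N$, and hence
$T_G\Lambda=T_{G/N}\Lambda^N$.  Therefore
$\tau_G(\Lambda)=|N|\tau_{G/N}(\Lambda^N)=|N|\rk\Lambda^N=\rk\Lambda$.
\end{proof}

We turn next to the first cohomology of lattices over arbitrary finite
groups.

\begin{cor} \label{h1}
Let $A=\bigoplus_{j=1}^r\Z/d_j\Z$, where each $d_j$ is a power of $p$,
and let $n\ge0$.  The following conditions are equivalent:
\begin{enumerate}[(a)]
\item $A$ embeds in $H^1(\Gamma,M)$ for some finite group $\Gamma$ and
some $\Z\Gamma$-lattice $M$ of rank $n$.
\item $A\cong H^1(G,M)$ for some finite $p$-group $G$ and some
$\Z G$-lattice $M$ of rank $n$.
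\item $\sum_{j=1}^r(d_j-1)\le n$.
\end{enumerate}
\end{cor}

\begin{proof}
Clearly (b) implies (a).  Suppose (a) holds, and let $G$ be a Sylow
$p$-subgroup of $\Gamma$.  Restriction is injective on $A$, so $A$
embeds in $H^1(G,M)$.  Since $H^1(G,M^G)=0$, it also embeds in
$H^1(G,M')$, where $M'=\Z_p\otimes(M/M^G)$.  The lattice $M'$ has rank
at most $n$ and no nonzero fixed vectors.  Choose cocycles
$c_j:G\ra M'$ which represent the standard generators of $A$.  Extend
the action of $G$ to
$\Lambda=M'\oplus\Z_pz_1\oplus\cdots\oplus\Z_pz_r$ by setting
$gz_j=z_j+c_j(g)$.  The projection $\Lambda\ra\Z_p^r$ induces an
isomorphism $(\Q_p\otimes\Lambda)^G\cong\Q_p^r$.  This carries
$e_G\Lambda$ onto $\Z_p^r$, and it carries $\Lambda^G$ onto the kernel
$\bigoplus_jd_j\Z_p$ of the connecting map $\Z_p^r\ra H^1(G,M')$.
Hence Theorem~\ref{main} gives
\[\sum_{j=1}^rd_j=\tau_G(\Lambda)\le n+r,\]
which is (c).

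Suppose (c) holds.  Let $G$ be a cyclic $p$-group with subgroups $H_j$
of index $d_j$, and let $I_j$ be the kernel of the augmentation
$\Z[G/H_j]\ra\Z$.  Then $I_j$ has rank $d_j-1$ and
$H^1(G,I_j)\cong\Z/d_j\Z$.  We get (b) by adding a trivial lattice of
suitable rank to $\bigoplus_jI_j$.
\end{proof}

\begin{cor}
The least positive integer which kills $H^1(\Gamma,M)$ for all finite
groups $\Gamma$ and all $\Z\Gamma$-lattices $M$ of rank $n$ is
$\lcm(1,2,\ldots,n+1)$.
\end{cor}

\begin{proof}
By Corollary~\ref{h1}, a prime power $q$ is the order of an element of
such a group if and only if $q\le n+1$.
\end{proof}

\begin{remark}
Consider an anisotropic torus of dimension $n$ over a field of
characteristic 0 which contains all roots of unity, as in
\cite[\S2]{sv}.  Let $M$ be its cocharacter lattice and let $\Gamma$
be the Galois group of its splitting field.  Since $M^{\Gamma}=0$, the
group of rational torsion points is isomorphic to
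$(M\otimes\Q/\Z)^{\Gamma}\cong H^1(\Gamma,M)$.  Hence a rational point
of prime power order has order at most $n+1$.  Note that
Corollary~\ref{h1} treats one prime at a time.  It does not say which
primary components can occur together.
\end{remark}

Our last two results use Theorem~\ref{pairs} with $U\not=W$.  For a
finite abelian $p$-group $A\cong\bigoplus_j\Z/d_j\Z$ set
$\rho(A)=\sum_j(1-1/d_j)$.  The following inequality is analogous to
the supermultiplicativity of Schlage-Puchta's $p$-deficiency of groups
\cite{sp}, which involves similar weights.

\begin{cor} \label{schreier}
Let $A$ be a finite $\Z_pG$-module, with module of coinvariants $A_G$.
Then $\rho(A)\le|G|\,\rho(A_G)$.
\end{cor}

\begin{proof}
Write $A=W/U$ with $W=(\Z_pG)^k$.  Then $\omega(U,W)=k|G|-\rho(A)$.
Since $W^G=|G|e_GW$ and $e_GW/e_GU\cong A_G$ we have
$\omega(e_GU,W^G)=|G|(k-\rho(A_G))$.  Now apply Theorem~\ref{pairs}.
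\end{proof}

Bergeron, Linnell, L\"uck and Sauer \cite{blls} proved that the
normalized mod $p$ Betti numbers converge in a tower of $p$-covers.
Corollary~\ref{schreier} gives the same conclusion modulo every power
of $p$.

\begin{prop}
Let $Y_0\leftarrow Y_1\leftarrow\cdots$ be finite connected CW
complexes such that each $Y_{i+1}\ra Y_i$ is a regular covering of
$p$-power degree.  Let $n_i$ be the degree of $Y_i\ra Y_0$.  Then for
all $k\ge0$ and $m\ge1$ the sequence
$n_i^{-1}\log_p|H_k(Y_i;\Z/p^m\Z)|$ converges.
\end{prop}

\begin{proof}
Give each $Y_i$ the cell structure lifted from $Y_0$.  Let $Q_{i,k}$
be the cokernel of the cellular boundary map
$C_{k+1}(Y_i)\ra C_k(Y_i)$, with $Q_{i,-1}=0$.  Then $Q_{i,k}$ is the
module of coinvariants of $Q_{i+1,k}$ under the deck group of
$Y_{i+1}\ra Y_i$.  By Corollary~\ref{schreier}, for each $m$ the
nonnegative sequence $n_i^{-1}\rho(Q_{i,k}/p^mQ_{i,k})$ is
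nonincreasing, so it converges.  For any finitely generated abelian
group $Q$ we have
\[\rho(Q/p^mQ)-\rho(Q/p^{m-1}Q)
=(p^{1-m}-p^{-m})\log_p|p^{m-1}Q/p^mQ|.\]
Hence $n_i^{-1}\log_p|Q_{i,k}/p^mQ_{i,k}|$ converges for all $k$ and
$m$.  There is an exact sequence
\begin{multline*}
0\ra H_k(Y_i;\Z/p^m\Z)\ra Q_{i,k}/p^mQ_{i,k} \\
\ra C_{k-1}(Y_i;\Z/p^m\Z)\ra Q_{i,k-1}/p^mQ_{i,k-1}\ra0.
\end{multline*}
Since $n_i^{-1}\rk C_{k-1}(Y_i)$ does not depend on $i$, the
proposition follows.
\end{proof}

\end{document}
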